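# Sharp hitting time and singularity theorems for sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Eslava proved that the Bernoulli matrix process, symmetric or not, is invertible with probability $1-o(1)$ at the moment its last zero row or column disappears. We prove that it then stays invertible at all times up to density $1/2$. The failure probability is $(1+o(1))\log^2 n/n$ in the symmetric case and half of this in the non-symmetric case. We also prove that, for all $p$ below an absolute constant, the singularity probability of $G(n,p)$ is asymptotic to the probability of an isolated vertex.

## 1. Introduction

Give each ordered pair $i\ne j$ in $[n]$ an independent uniform arrival time $U_{ij}\in[0,1]$. Let $R_p$ be the matrix with entries $1\{U_{ij}\le p\}$ and zero diagonal. Let $Q_p$ be the symmetric matrix with the same upper triangle; it is the adjacency matrix of $G(n,p)$. We write $A_p$, or just $A$, for either matrix, and put $d=np$.

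Let $z(A)$ be the larger of the number of zero rows and the number of zero columns, so that $\operatorname{rank}A\le n-z(A)$. Let $\tau$ be the first $p$ with $z(A_p)=0$.

### Previous results

Addario-Berry and Eslava [AE] proved that $\mathbb P(A_\tau\text{ is singular})\to0$. Their theorem gives no rate. Since invertibility is not monotone, it also does not cover later times.

For $p\ge c\log n/n$ with $c>1/2$, Costello and Vu [CV1] and [AE] bounded $\mathbb P(\operatorname{rank}A<n-z(A))$ by negative powers of $\log\log n$. In [AE] it is suggested that the true order is $n^{1-2c}$. The typical rank at a single smaller value of $p$ is described in [CV2, DGM, GKSS].

For matrices with i.i.d. Bernoulli$(p)$ entries, the singularity probability is asymptotic to the probability of a zero row or column. This is due to Litvak and Tikhomirov [LT] and Huang [Hu] for small $p$, and to Jain, Sah and Sawhney [JSS] for fixed $p<1/2$.

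Much less is known in the symmetric case. To my knowledge, the best bound near the threshold is that of Basak and Rudelson [BR]:
$$\mathbb P(Q_p\text{ is singular},\ z(Q_p)=0)\le C(np)^{-1/4}.$$
They state the symmetric analogue of [LT, Hu] as an open problem. For fixed $p$, Liang, Yu and Yu [LYY] recently proved $\mathbb P(Q_p\text{ is singular})\le 2e^{-c_pn}$, extending [CJMS]. The preprints [O] give the exponential rate for symmetric sign matrices with a fixed entry distribution.

### New results

**Theorem 1.** Let $\gamma=1$ for the process $Q$ and $\gamma=2$ for the process $R$.

(a) As $n\to\infty$,
$$\mathbb P(A_\tau\text{ is singular})\ \sim\ \mathbb P\big(A_p\text{ is singular for some }p\in[\tau,\tfrac12]\big)\ \sim\ \frac{\log^2n}{\gamma n}.$$

(b) With probability $1-o(1)$, simultaneously for all $p\in[0.4\log n/n,\,1/2]$,
$$\operatorname{corank}Q_p=z(Q_p)+\sum_v\max(\ell_p(v)-1,0),$$
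where $\ell_p(v)$ is the number of neighbours of $v$ that have degree one.

Some upper cutoff on $p$ is necessary, because $K_n$ minus an edge is singular.

**Theorem 2.** There is an absolute constant $p_0>0$ such that the following hold.

(a) Uniformly for $0\le p\le p_0$,
$$\mathbb P(Q_p\text{ is singular})=(1+o(1))\,\mathbb P(G(n,p)\text{ has an isolated vertex}).$$
This equals $(1+o(1))\,n(1-p)^{n-1}$ when $np-\log n\to\infty$.

(b) Fix $c>1/2$. Uniformly for $c\log n/n\le p\le p_0$,
$$\mathbb P(\operatorname{rank}Q_p<n-z(Q_p))\sim\lambda:=\binom n2(1-p)\Big[(p^2+(1-p)^2)^{n-2}-(1-p)^{2n-4}\Big],$$
and $\mathbb P(\operatorname{rank}R_p<n-z(R_p))=O(\lambda)$.

Part (a) solves the problem of [BR] for $G(n,p)$ with $p\le p_0$. At $p=c\log n/n$ we have $\lambda\sim\frac12c^2n^{1-2c}\log^2n$. So (b) confirms the exponent suggested in [AE] and identifies a logarithmic correction.

Both theorems rest on the following result.

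**Theorem 3.** Fix an integer $s\ge1$ and $\beta\in(0,1)$. There is $p_0>0$ such that the following holds for large $n$ and $\beta\log n/n\le p\le p_0$. With probability at least $1-ne^{-(1-\beta)(s+1)np}$, one of $\ker A$ and $\ker A^T$ is spanned by vectors with at most $s$ nonzero coordinates.

### Method and credit

We must exclude kernel vectors of large support with error $e^{-Kd}$ for arbitrarily large $K$, although a row vanishes with probability about $e^{-d}$. We work modulo a prime $q\approx e^{Kd}$. The main new estimate, Proposition 7, bounds the expectation of $q^{2\operatorname{corank}}$ for a sparse i.i.d. block by $e^{O(n)}$, after restriction to a quasirandomness event. Cauchy–Schwarz transfers this to the symmetric matrix without losing the restriction. It then suffices to save a factor $\sqrt d$ on each of a small linear number of coordinates.

Several ingredients are adapted from earlier work:

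- decoupling [CTV];
- counting over $\mathbb F_q$ and containers [FJ, CMMM];
- Halász's sumset argument [Ha];
- replacing rows by lazier ones [KKS], and its use for large corank [HKSS];
- comparison with independent off-diagonal blocks [CJMS, LYY];
- restriction to rows of typical weight [LT].

The proofs use only textbook results: the Chernoff and Hoeffding inequalities, the Cauchy–Davenport theorem, basic properties of entropy, and the Poisson limit for the number of zero rows and columns.

## 2. Small dependencies

A *circuit* of a matrix is a minimal linearly dependent set of columns. Each circuit is the support of a kernel vector, unique up to scaling, and these vectors span the kernel. The next lemma is a version of the standard count of minimal dependencies (compare [CV2, DGM]).

**Lemma 4.** For each $\beta\in(0,1)$ there are $\delta\in(0,1/10)$ and $c_0>0$ such that the following holds when $p\le1/2$ and $d$ is large. Let $M$ be $A$ with $g\in\{0,2\}$ extra $0/1$ columns. Suppose the extra entries are independent of each other and of $A$, and each is $1$ with probability at most $p$. Then over any fixed field, for $g<s\le2\delta n$,
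$$\mathbb P(M\text{ has a circuit of size }s)\le ne^{-(1-\beta/2)(s-g)d}+e^{-c_0n}.$$

*Proof.* Put $s'=s-g$. Let $\theta$ be the largest possible atom of a linear combination, with nonzero coefficients, of $s'$ independent Bernoulli$(p)$ variables. By conditioning, $\theta$ is nonincreasing in $s'$.

If $s'p\le1/2$, such a combination is zero with probability at least $1/2$ and nonzero with probability at least $s'p(1-s'p)$. Hence $\theta\le1-s'p(1-s'p)$. By monotonicity, $\theta\le1-\beta/8$ whenever $s'p>\beta/4$.

If $S$ is a circuit of size $s$, some set $\Omega$ of $s-1$ rows has rank $s-1$ on $S$. Fix $S$ and $\Omega\setminus S$, and expose the submatrix with columns in $S$ and rows in $(S\cap[n])\cup\Omega$. This determines the kernel vector on $S$ up to scaling. There are at least $n-2s$ other rows. Restricted to $S$, they are independent of each other and of the exposed entries. So they are all orthogonal to this vector with probability at most $\theta^{n-2s}$.

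If $s'p>\beta/4$, we obtain the bound $\binom{n+2}s\binom n{s-1}(1-\beta/8)^{n-2s}\le e^{-c_0n}$ for small $\delta$.

Now let $s'p\le\beta/4$. Each row of $\Omega$ has at least two ones in $S$. If $|\Omega\cap S|=j$, then at least $j$ of the at most $s^2$ independent variables with row and column in $S$ equal one. The probability is therefore at most
$$\binom{n+2}s\sum_{j=0}^{s-1}\frac{(s^2p)^j}{j!}\frac{(ns^2p^2)^{s-1-j}}{(s-1-j)!}\,\theta^{n-2s}
\le\frac{(2n)^s}{s!}\frac{(2s^2pd)^{s-1}}{(s-1)!}\,\theta^{n-2s}\le n(30d^2)^s\theta^{n-2s}.$$
Here $s\le3s'$ and $\theta^{n-2s}\le e^{-(1-\beta/4)s'(d-6)}$. The lemma follows for large $d$. ∎

## 3. Set-up over a finite field

In Sections 3–5 we fix $K\ge1$ and $\delta\in(0,1/10)$, and work over $\mathbb F_q$ with $q$ prime. Put $\Lambda=\log q$. We assume one of the following:

- **(I)** $\log n\le Kd$, $\ p\le p_0$, and $d\le\Lambda\le Kd$;
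- **(II)** $1/K\le p\le1/2$ and $\sqrt n\le\Lambda\le K\sqrt n$.

Here $p_0=p_0(K,\delta)$ is sufficiently small and $n$ is sufficiently large. Regime (II) is needed only for late times in Theorem 1. The letter $C$ denotes constants depending only on $K$ and $\delta$. In both regimes $d\to\infty$, $q\ge d^2$, $q^{1/p}\le e^{Kn}$, and $\Lambda/n$ is as small as we wish.

Call $x\in\{0,1\}^N$ *full* if it has at least $pN/2$ ones. Call $A$, or a submatrix of $A$, *good* if each of its submatrices $A_{S,T}$ with $S\cap T=\emptyset$ and $p|S||T|\ge20n$ has at least $p|S||T|/2$ ones. By Chernoff's inequality,
$$\mathbb P(A\text{ is not good})\le3^ne^{-20n/8}\le e^{-n}.\tag{1}$$
In a good matrix, for every nonempty set $T$ of columns,
$$\text{fewer than }\frac{20n}{p|T|}\text{ rows with index outside }T\text{ fail to be full on }T.\tag{2}$$
The same holds with rows and columns exchanged.

Let $\delta n\le N\le n$ and $D=pN$. Let $x$ be a vector of $N$ independent Bernoulli$(p)$ variables, and let $\chi(a)=e^{2\pi ia/q}$. For $y\in\mathbb F_q^N$ define
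$$\varphi(y)=\frac1N\sum_j\chi(y_j),\qquad f(y)=1-\operatorname{Re}\varphi(y),\qquad\psi(y)=\mathbb E\big[\chi(x\cdot y)1_{x\text{ full}}\big].$$
Since $f(y)=\frac1{2N}\sum_j|1-\chi(y_j)|^2$, the function $\sqrt f$ is subadditive.

**Lemma 5.** There is $\eta=\eta(K,\delta)\in(0,1/4]$ such that
$$|\psi(y)|\le2e^{-Df(y)/16}\ \text{ for all }y,\qquad|\psi(y)|\le q^{-4}\ \text{ if }|\varphi(y)|\le2\eta.$$

*Proof.* We have $|\mathbb E\chi(x\cdot y)|\le e^{-p(1-p)Nf(y)}$ and $\mathbb P(x\text{ not full})\le e^{-D/8}$. As $f\le2$, the first bound follows. In regime (II) it implies the second.

In regime (I), write $G(\zeta)=\prod_j(1-p+p\zeta\chi(y_j))=\sum_jc_j\zeta^j$, so that $\psi(y)=\sum_{j\ge D/2}c_j$. Take $p_0\le\eta^2$. For $|\zeta|=1/(2\eta)$, the AM–GM inequality gives
$$|G(\zeta)|^2\le\big(1+2p|\zeta||\varphi(y)|+p^2|\zeta|^2\big)^N\le e^{3D}.$$
Hence $|c_j|\le e^{3D/2}(2\eta)^j$ and $|\psi(y)|\le2(2e^3\eta)^{D/2}$. Since $\Lambda\le KD/\delta$, this is at most $q^{-4}$ for small $\eta$. ∎

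For $u\in\mathbb F_q^N$ put
$$\rho(u)=\max_a\mathbb P(x\cdot u=a,\ x\text{ full}),\qquad\operatorname{Spec}(u)=\{\xi\in\mathbb F_q:|\varphi(\xi u)|\ge\eta\}.$$
Then $1/(2q)\le\rho(u)\le q^{-1}\sum_\xi|\psi(\xi u)|$.

**Lemma 6.** If at least half of the coordinates of $u$ are nonzero, then
$$\rho(u)\le C\big(1+d^{-1/2}|\operatorname{Spec}(u)|\big)/q.$$

*Proof.* Let $E_s=\{\xi:f(\xi u)\le s\}$. The average of $f(\xi u)$ over $\xi$ is at least $1/2$, so $E_{1/4}\ne\mathbb F_q$. Also $E_{1/4}\subseteq\operatorname{Spec}(u)$.

For $0<s\le1/4$, the $\lfloor1/(2\sqrt s)\rfloor$-fold sumset of $E_s$ lies in $E_{1/4}$. By Cauchy–Davenport,
$$|E_s\cap\operatorname{Spec}(u)|\le1+4\sqrt s\,|\operatorname{Spec}(u)|.$$
This is trivially true for $s>1/4$ as well. Thus
$$\sum_{\xi\in\operatorname{Spec}(u)}e^{-Df(\xi u)/16}=\int_0^\infty|E_{16w/D}\cap\operatorname{Spec}(u)|\,e^{-w}\,dw\le1+16D^{-1/2}|\operatorname{Spec}(u)|.$$
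Now apply Lemma 5. ∎

## 4. An exponential moment of the corank

**Proposition 7.** Let $B$ be a fixed $N\times N$ block of $A$ whose row and column index sets are disjoint, where $n/5\le N\le n/4$. For every deterministic $F\in\mathbb F_q^{N\times N}$,
$$\mathbb E\big[q^{2\operatorname{corank}(B-F)}1_{B\text{ good}}\big]\le e^{Cn}.$$

We first prove a sumset estimate. The *support* of a subspace is the union of the supports of its vectors. Write $2\cdot S+S=\{2y+y':y,y'\in S\}$.

**Lemma 8.** Let $W\subseteq\mathbb F_q^N$ be a subspace of dimension $k\ge2000$, and let $\varepsilon>0$. Suppose every subspace of $W$ of dimension at least $k/2$ has support of size greater than $\varepsilon N$. If $S\subseteq\{y\in W:f(y)\le\varepsilon/200\}$ and $|S|\ge q^{k-4}$, then $|2\cdot S+S|\ge e^{k/4}|S|$.

*Proof.* Represent $\mathbb F_q$ by the integers in $(-q/2,q/2)$, and call those in $(-q/6,q/6)$ *small*. Each $y\in S$ has at most $2Nf(y)\le\varepsilon N/100$ coordinates that are not small.

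Let $a=\lfloor k/2\rfloor$. Choose $j_1,\dots,j_a$ successively, with $j_{i+1}$ uniform in the support of
$$W_i=\{y\in W:y_{j_1}=\dots=y_{j_i}=0\}.$$
Note that $\dim W_i=k-i\ge k/2$. So a given $y\in S$ is small at all the chosen coordinates with probability at least $0.99^a$. Fix a choice for which the set $S'$ of such $y$ has $|S'|\ge0.99^a|S|$.

Let $\pi(y)=(y_{j_1},\dots,y_{j_a})\in\mathbb Z^a$. The nonempty fibres of $\pi$ on $W$ have size $q^{k-a}$. Moreover $\pi(2y+y')=2\pi(y)+\pi(y')$ for $y,y'\in S'$. For $y$ uniform in $S'$, the Shannon entropy satisfies
$$H(\pi(y))\ge\log|S'|-(k-a)\Lambda\ge0.9a\Lambda.$$
The vector $\pi(y)$ is determined by its residue modulo $2^\ell$, where $\ell=\lceil\log_2q\rceil\le1.5\Lambda$. By the chain rule, for some $0\le i<\ell$,
$$H\big(\pi(y)\bmod2^{i+1}\ \big|\ \pi(y)\bmod2^i\big)\ge0.6a.$$

Partition $S'$ into classes $S_b$ according to the residue $b$ of $\pi$ modulo $2^i$. Let $n_b$ be the number of residues modulo $2^{i+1}$ that $\pi$ takes on $S_b$. For $y'\in S_b$, the map $\pi$ is congruent to $2b+\pi(y')$ modulo $2^{i+1}$ on all of $2\cdot S_b+y'$. Hence $|2\cdot S_b+S_b|\ge n_b|S_b|$.

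The sets $2\cdot S_b+S_b$ are pairwise disjoint, because $\pi\equiv3b\pmod{2^i}$ on them. The conditional entropy above is at most $\sum_b(|S_b|/|S'|)\log n_b$. So Jensen's inequality gives
$$|2\cdot S+S|\ge\sum_bn_b|S_b|\ge e^{0.6a}|S'|\ge e^{k/4}|S|.\qquad∎$$

*Proof of Proposition 7.* Let $V$ be the row space of $B-F$, and let $W=V^\perp$ be its kernel. If the corank is $k$, then some $k$ rows lie in the span $V$ of the others. Moreover, there is a set of $k$ coordinates whose values, on $V$, are determined by the remaining coordinates.

In regime (II) this gives $\mathbb P(\operatorname{corank}=k)\le2^N(1-p)^{k^2}$. That suffices, since $2k\Lambda-pk^2\le\Lambda^2/p\le K^3n$.

Assume (I) from now on, so $\Lambda\le5KD$. It suffices to show, for every $k$, that
$$\mathbb P(B\text{ good},\ \operatorname{corank}(B-F)=k)\le e^{Cn}q^{-2k}.\tag{3}$$
Put $h=\lceil100/p\rceil$, so $q^h\le e^{Cn}$. By (2), a good $B$ has at most $h$ rows and at most $h$ columns that are not full. The bound (3) is trivial for $k\le10h$, so assume $k>10h\ge2000$.

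**An auxiliary random vector.** Put $t=D/32$ and $m=\lfloor t/(4\log(1/\eta))\rfloor$. Let
$$Y=\sum_{i=1}^m(\mathbf e_{J_i}-\mathbf e_{J_i'}),$$
where the $\mathbf e_j$ are the standard basis vectors and all indices are independent and uniform in $[N]$. Then $\mathbb E\chi(Y\cdot y)=|\varphi(y)|^{2m}\ge0$. By convexity, $-\log w\le2\log(1/\eta)(1-w)$ on $[\eta,1]$. Hence
$$\mathbb E\chi(Y\cdot y)\ge e^{-tf(y)}\quad\text{if }|\varphi(y)|\ge\eta.\tag{4}$$

We claim that for a small $\varepsilon=\varepsilon(K,\delta)\in(0,1/2)$, every affine subspace $U$ of dimension at most $\varepsilon N$ satisfies
$$\mathbb P(x\in U,\ x\text{ full})\le q^{-5},\qquad\mathbb P(Y\in U)\le q^{-5}.\tag{5}$$
Indeed, points of $U$ are determined by their coordinates in some set $T$ with $|T|\le\varepsilon N$. A full $x$ has at least $D/4$ ones inside $T$ or at least $D/4$ ones outside $T$. So the first probability is at most $(4e\varepsilon)^{D/4}+p^{D/4}$.

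For the second, at least $m/2$ of the $J_i$ lie outside $T$, except with probability $2^m\varepsilon^{m/2}$. Condition on which $J_i$ these are and on all the other indices. Since $m<q$, the event $Y\in U$ then determines their multiset. This has probability at most $(2m/N)^{m/2}\le(2p)^{m/2}$. As $\Lambda\le Cm$, (5) follows for small $\varepsilon$ and $p_0$.

Put $L=640K/\varepsilon$ and $\kappa=\varepsilon/(200L)$. For a subspace $V$ put
$$\rho(V)=\max_a\mathbb P(x\in a+V,\ x\text{ full}).$$
We split the event in (3) into four cases.

**Case 1: $k\ge\kappa N$.** Fix a set $\Omega$ of $k$ rows such that the other rows span $V$. Expose the other rows, and choose a set $T$ of $k$ coordinates that are determined on $V$ by the rest. Then $B_{\Omega,T}$ is determined by $B_{\Omega,T^c}$. Since $pk^2\ge20n$, goodness forces $B_{\Omega,T}$ to have at least $pk^2/2$ ones. So this case has probability at most $2^Np^{\kappa Dk/2}\le2^Nq^{-2k}$ for small $p_0$.

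**Case 2: some subspace of $W$ of dimension at least $k/2$ has support of size at most $\varepsilon N$.** Then at least $k/2$ columns of $B-F$ lie in the span of at most $\varepsilon N$ other columns. At least $k/2-h$ of them come from full columns of $B$. By (5), the probability is at most $3^Nq^{-5(k/2-h)}\le3^Nq^{-2k}$.

**Case 3: $\rho(V)\le q^{-3}$.** There are $k-h$ rows, full in $B$, whose deletion does not change the row space. So the probability is at most $2^Nq^{-3(k-h)}\le2^Nq^{-2k}$.

**Case 4: none of the above.** Fix a subspace $V$ of codimension $k$ that falls under this case. Put $u=Lk/N\le\varepsilon/200$. We first show that
$$\mathbb P(Y\in V)\ge e^{tu}\rho(V)/8.\tag{6}$$
Let $W'=\{y\in W:|\varphi(y)|\ge\eta\}$ and $Z=\sum_{y\in W'}e^{-2tf(y)}$. Fourier inversion and Lemma 5 give $\rho(V)\le q^{-4}+2q^{-k}Z$. Since $\rho(V)>q^{-3}$, we get $Z\ge q^k\rho(V)/4$.

Let $S=\{y\in W:f(y)\le u\}$, and suppose that $|S|>Z/2$. Then $|S|\ge q^{k-4}$. On $2\cdot S+S$ we have $f\le9u\le1/2$, so this set lies in $W'$. Hence
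$$|2\cdot S+S|\le e^{18tu}Z\le2e^{Lkp}|S|.$$
This contradicts Lemma 8 if $p_0\le1/(8L)$.

Therefore $|S|\le Z/2$, and the terms with $f(y)>u$ contribute at least half of $Z$. By (4),
$$\mathbb P(Y\in V)\ge q^{-k}\sum_{y\in W'}e^{-tf(y)}\ge q^{-k}e^{tu}Z/2.$$
This proves (6).

Let $r=\lfloor\varepsilon N\rfloor$. Then $r\ge h$ and $tur\ge10KDk\ge2k\Lambda$. Take independent copies $Y_1,\dots,Y_r$ of $Y$, independent of $B$. By (5) and (6), they are linearly independent and lie in $V$ with probability at least
$$\big(\mathbb P(Y\in V)-q^{-5}\big)^r\ge(\rho(V)/16)^r\,q^{2k}.$$
Suppose this happens, $B$ is good, and $B-F$ has row space $V$. Then the $Y_i$ together with some $N-r$ rows span $V$. So there is a set $\Omega$ of $r-h$ rows, full in $B$, such that the $Y_i$ and the rows outside $\Omega$ span $V$. By independence,
$$\mathbb P(B\text{ good, row space }V)\,(\rho(V)/16)^rq^{2k}\le\rho(V)^{r-h}\sum_{|\Omega|=r-h}\mathbb P(\text{the }Y_i\text{ and the rows outside }\Omega\text{ span }V).$$
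For fixed $\Omega$, the events on the right are disjoint for distinct $V$. Using $\rho(V)^{-h}\le q^{3h}$ and summing over $V$, we see that Case 4 has probability at most $2^N16^rq^{3h-2k}$. This proves (3). ∎

For $J\subseteq[n]$ and $u\in\mathbb F_q^J$, put
$$\mu_J(u)=\max_b\mathbb P(A_{J,J}u=b,\ A_{J,J}\text{ good}).$$

**Corollary 9.** If $|J|\ge9n/10$, then $\sum_u\mu_J(u)\le e^{Cn}$.

*Proof.* Take four disjoint subsets of $J$ of size $N=\lfloor|J|/4\rfloor$, and use them to index blocks. Write $A_{J,J}=M_0+M_1+M_2$, where

- $M_1$ consists of the blocks $12,21,34,43$;
- $M_2$ consists of the blocks $13,31,24,42$;
- $M_0$ consists of all remaining entries.

The three matrices are independent. For $i=1,2$ let $\nu_{i,u}(y)$ be the probability that $M_iu=y$ and the four blocks of $M_i$ are good. Conditioning on $M_0$ and applying Cauchy–Schwarz,
$$\mu_J(u)\le\|\nu_{1,u}\|_2\|\nu_{2,u}\|_2\le\|\nu_{1,u}\|_2^2+\|\nu_{2,u}\|_2^2.$$
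If $M_i'$ is an independent copy of $M_i$, then
$$\sum_u\|\nu_{i,u}\|_2^2\le\mathbb E\big[q^{\operatorname{corank}(M_i-M_i')}1_{\text{blocks of }M_i\text{ good}}\big].$$
This corank is at most $3$ plus the sum of the coranks of the four blocks. For $R_p$ the blocks are independent. For $Q_p$ they are two independent blocks and their transposes. In both cases, condition on $M_i'$ and apply Proposition 7. ∎

## 5. There are no structured solutions

Let $I\subseteq[n]$ with $|I|\ge n/4$. Call $v\in\mathbb F_q^n$ *$I$-structured* if $|\operatorname{supp}v|\ge\delta n$ and $\rho(v_I)>q^{-1/2}$.

**Proposition 10.** For fixed $I$ and $b\in\mathbb F_q^n$, the probability that $Av=b$ has an $I$-structured solution is at most $2e^{-n}$.

*Proof.* For a vector $w$, define
$$g_w(a)=\frac1{|\operatorname{Spec}(w)|}\sum_{\xi\in\operatorname{Spec}(w)}\overline{\varphi(\xi w)}\,\chi(\xi a).$$
Define two subsets of $\mathbb F_q$ by $\mathcal C_0(w)=\{0\}$ and $\mathcal C_1(w)=\{a:|g_w(a)|\ge\eta^2/4\}$. By Parseval's identity,
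$$|\mathcal C_1(w)|\le16\eta^{-4}q/|\operatorname{Spec}(w)|.\tag{7}$$
Put $t=\lfloor\eta^2n/36\rfloor$.

**Claim.** If $v$ is $I$-structured, there are $i\in\{0,1\}$ and disjoint sets $T,I_1\subseteq[n]$, with $|T|=t$ and $|I_1|\ge\delta n$, such that $w=v_{I_1}$ satisfies
$$v_j\in\mathcal C_i(w)\ \text{ for all }j\in T,\qquad|\mathcal C_i(w)|\,\rho(w)\le Cd^{-1/2}.\tag{8}$$

If $v$ has at least $n/10$ zeros, take $i=0$, let $I_1=\operatorname{supp}v$, and let $T$ consist of zero coordinates. Then (8) follows from Lemma 6.

Otherwise, split $I$ into $I_1$ and $I_2$, each of size at least $n/9$, so that
$$|\varphi(\xi v_{I_l})-\varphi(\xi v_I)|\le\eta^2/4\qquad(\xi\in\mathbb F_q,\ l=1,2).\tag{9}$$
Such a split exists. By Hoeffding's inequality for sampling without replacement, a random balanced split fails with probability at most $8qe^{-c\eta^4n}<1$, where $c>0$ is absolute.

The proportion of zeros in $w=v_{I_1}$ is the average of $\varphi(\xi w)$ over $\xi$. By (9) it is at most $0.4+\eta^2/4\le1/2$. By Lemma 5 and (9),
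$$\sqrt q<q\rho(v_I)\le1+|\{\xi:|\varphi(\xi v_I)|>2\eta\}|\le1+|\operatorname{Spec}(w)|.$$
So $|\operatorname{Spec}(w)|\ge\sqrt d$. Lemma 6 and (7) now give the inequality in (8) with $i=1$.

By (9) again,
$$\operatorname{Re}\frac1{|I_2|}\sum_{j\in I_2}g_w(v_j)=\operatorname{Re}\frac1{|\operatorname{Spec}(w)|}\sum_{\xi\in\operatorname{Spec}(w)}\overline{\varphi(\xi w)}\,\varphi(\xi v_{I_2})\ge\frac{\eta^2}2.$$
Since $|g_w|\le1$, at least $\eta^2|I_2|/4\ge t$ indices $j\in I_2$ have $v_j\in\mathcal C_1(w)$. This proves the claim.

**The union bound.** Fix $i,T,I_1$, for which there are at most $2\cdot3^n$ choices. Put $J=[n]\setminus T$ and $h=\lceil20/(\delta p)\rceil\le t$. Fix $v$ satisfying (8).

If $A$ is good and $Av=b$, then by (2) at least $t-h$ rows in $T$ are full on $I_1$ and satisfy their equations. Using only the randomness of $A_{T,I_1}$, this has probability at most
$$2^t\rho(w)^{t-h}\le2^t(2q)^h\rho(w)^t\le e^{Cn}\rho(w)^t.$$
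The block $A_{J,J}$ is independent of all other entries. It must be good and satisfy $A_{J,J}v_J=b_J-A_{J,T}v_T$. Hence
$$\mathbb P(Av=b,\ A\text{ good})\le e^{Cn}\rho(w)^t\mu_J(v_J).$$
The vector $v_J$ determines $w$, and then there are at most $|\mathcal C_i(w)|^t$ choices for $v_T$. By (8) and Corollary 9, the total over all choices is at most $e^{Cn}(Cd^{-1/2})^t$. This is at most $e^{-n}$, because $d\to\infty$. Finally, add (1). ∎

## 6. Proof of Theorem 3

Let $\delta$ be given by Lemma 4 for some fixed $\beta$. From now on $p_0$ may also depend on $\beta$.

**Proposition 11.** In either regime, the probability that the $\mathbb F_q$-kernels of $A$ and $A^T$ both contain a vector with support of size at least $\delta n$ is at most $3nq^{-1/8}$.

*Proof.* Partition $[n]$ into three parts, each of size at least $n/4$. Call an index $i$ *typical* if row $i$ is full on both parts not containing $i$. If $A$ is good, then by (2) at most $240/p<\delta n$ indices are not typical. So if $A$ is good and the event in question holds, some typical $i$ lies in the support of a vector of $\ker A^T$. Fix $i$, and let $I,I'$ be the two parts not containing it.

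**The matrix $R_p$.** Row $i$ is a combination of the other rows. Expose those rows, and choose a vector $v$ orthogonal to them with $|\operatorname{supp}v|\ge\delta n$. We must then have $Av=0$.

By Proposition 10, the probability that $Av=0$ with $v$ being $I$-structured is at most $2e^{-n}$. If $v$ is not $I$-structured, then row $i$ is full on $I$ and orthogonal to $v$ with conditional probability at most $q^{-1/2}$. Sum over $i$ and add (1).

**The matrix $Q_p$.** Let $B$ be $A$ with row and column $i$ deleted. The parameters $(n-1,p,q)$ satisfy our hypotheses with $2K$ in place of $K$, so the earlier results apply to $B$. Write the off-diagonal part of row $i$ as $x=x_0+x_1+x_2$, where $x_1$ and $x_2$ are its parts on $I$ and $I'$.

On the image of $B$, the symmetric bilinear form $\langle Bw,Bw'\rangle=w^TBw'$ is well defined. A kernel vector of $A$ with $i$th coordinate $-1$ gives a vector $w$ with $Bw=x$ and $x\cdot w=0$. So the following event occurs:
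$$E(x_1,x_2):\qquad x_1\text{ is full on }I,\quad x_2\text{ is full on }I',\quad x\in\operatorname{Im}B,\quad\langle x,x\rangle=0.$$
Let $x_1',x_2'$ be independent copies of $x_1,x_2$. Apply Cauchy–Schwarz twice conditionally on $(B,x_0)$, and then Jensen's inequality. This gives the decoupling inequality of [CTV]:
$$\mathbb P(E)^4\le\mathbb P\big(E(x_1,x_2)\cap E(x_1',x_2)\cap E(x_1,x_2')\cap E(x_1',x_2')\big).$$
On the last event, both $x_1-x_1'$ and $x_2-x_2'$ lie in $\operatorname{Im}B$. The alternating sum of the four quadratic equations gives $2\langle x_1-x_1',x_2-x_2'\rangle=0$.

Choose a solution $w$ of $Bw=x_2-x_2'$ as a function of $(B,x_2,x_2')$. Then $w\cdot(x_1-x_1')=0$. There are three possibilities.

1. *$w$ is $I$-structured.* Condition on $x_2,x_2'$. By Proposition 10, this has probability at most $2e^{-(n-1)}$.

2. *$\rho(w_I)\le q^{-1/2}$.* Then $x_1$ is full and satisfies $w\cdot x_1=w\cdot x_1'$ with conditional probability at most $q^{-1/2}$.

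3. *$|\operatorname{supp}w|<\delta(n-1)$.* Then $[B\mid x_2\mid x_2']$ has a circuit of size at most $2\delta(n-1)$ containing the column $x_2$. Put $s_1=\lceil10K\rceil+2$. By Lemma 4, sizes greater than $s_1$ contribute $o(1/q)$. Otherwise $x_2$ lies in the span of at most $s_1$ other columns. Each such span contains at most $2^{s_1}$ zero-one vectors, and $x_2$ equals any given full vector with probability at most $p^{d/8}$. This contributes at most $(2n+2)^{s_1}p^{d/8}$, which is $o(1/q)$ in both regimes when $p_0$ is small.

Thus $\mathbb P(E)^4\le3q^{-1/2}$, and so $\mathbb P(E)\le2q^{-1/8}$. Sum over $i$ and add (1). ∎

*Proof of Theorem 3.* Take $K=32(s+1)/\beta$ and a prime $q$ with $Kd/2\le\log q\le Kd$. Regime (I) holds. Apply Proposition 11, and apply Lemma 4 with $g=0$ to both $A$ and $A^T$. One of these two matrices has no $\mathbb F_q$-circuit of size greater than $s$, except with probability at most
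$$3ne^{-2(s+1)d}+4ne^{-(1-\beta/2)(s+1)d}+2ne^{-c_0n}\le ne^{-(1-\beta)(s+1)d}.$$
Here we take $p_0$ small and $n$ large.

Consider that matrix. Since $q>s!$, a minor of order at most $s$ vanishes modulo $q$ only if it vanishes over $\mathbb Z$. So each $\mathbb F_q$-circuit supports a primitive integer kernel vector. The reductions of these vectors span the $\mathbb F_q$-kernel. Their real span therefore has dimension at least the corank over $\mathbb F_q$, which is at least the corank over $\mathbb R$. Hence they span the real kernel. ∎

In regime (II), Proposition 11 and Lemma 4 exclude circuits of every size. Thus, for each fixed $p_0>0$ and all large $n$,
$$\mathbb P(A_p\text{ is singular})\le e^{-\sqrt n/10}\qquad(p_0\le p\le1/2).\tag{10}$$

## 7. Proof of Theorem 2

For any $m$ given rows of $A_p$,
$$\mathbb P(\text{none of them is zero})\le\exp\big(-\lfloor m/2\rfloor(1-p)^{n-1}\big).\tag{11}$$
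To see this, repeatedly pick one of the given rows in which no $1$ has been seen, and reveal its entries until a $1$ appears. Each round finds a zero row with conditional probability at least $(1-p)^{n-1}$. Otherwise it eliminates at most two rows. The same proof works if some of the variables are set to zero.

**Part (b).** Take $p_0\le0.01$. Call two equal nonzero columns *twins*. By Theorem 3 with $s=2$ and $\beta=1/30$, outside an event of probability $ne^{-2.9d}$, the inequality $\operatorname{rank}A<n-z(A)$ forces twins in $A$ or $A^T$. Conversely, twins in $Q_p$ force this inequality.

The expected number of pairs of twins is $\lambda$ in $Q_p$ and $(1-p)\lambda$ in $R_p$. Also
$$\tfrac13nd^2e^{-2d-2dp}\le\lambda=O(nd^2e^{-2d+2dp}).$$
Hence $ne^{-2.9d}=o(\lambda)$, and the upper bounds follow.

For the lower bound, by Bonferroni's inequality it suffices to show that the expected number of pairs of twin pairs in $Q_p$ is $o(\lambda)$.

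Overlapping twin pairs form three equal nonzero columns. They contribute
$$O\big(n^4p^3(1-3p(1-p))^{n-4}\big)=O(nd^3e^{-2.97d})=o(\lambda).$$
For disjoint twin pairs, either each pair has a common neighbour outside the four vertices, or all four edges between the pairs are present. They contribute
$$O\big(n^6p^4(1-2p(1-p))^{2(n-6)}\big)=\lambda\cdot O(nd^2e^{-2d+6dp}).$$
This is $o(\lambda)$ for $d\ge c\log n$, as one sees by treating $d\le\log^2n$ and $d>\log^2n$ separately.

**Part (a).** Put $\mu=n(1-p)^{n-1}$. By (11), $\mathbb P(z(Q_p)>0)\ge1-e^{-\mu/3}$. If $d\le0.9\log n$, this tends to $1$ and we are done. Otherwise $\lambda=o(\min(1,\mu))$, and (b) gives
$$\mathbb P(Q_p\text{ is singular})=\mathbb P(z(Q_p)>0)+O(\lambda)=(1+o(1))\,\mathbb P(z(Q_p)>0).$$
If $d-\log n\to\infty$, then $\mu\to0$ and $\mathbb P(z(Q_p)>0)=\mu+O(\mu^2)$. ∎

## 8. Proof of Theorem 1

A *cherry* of a matrix is a pair of equal columns, each with exactly one $1$.

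**Lemma 12.** Let $0.4\log n\le a\le\log n$. With probability $1-O(ne^{-2.9a}+e^{-1.9a}+n^{-4})$, the following holds for every $p\in[a/n,1/2]$. One of $A_p$ and $A_p^T$ has its kernel spanned by the vectors $\mathbf e_i$ for its zero columns $i$ and the vectors $\mathbf e_i-\mathbf e_j$ for its cherries $\{i,j\}$.

*Proof.* Suppose a matrix property, whenever it holds, is certified by the values of at most $w$ of the underlying variables. Take a grid in $[a/n,1/2]$ with spacing $1/(4w)$, with both endpoints included and a possibly shorter last gap. Condition on the process up to the first time in the interval at which the property holds. With probability at least $1/2$, no certifying variable changes by the next grid point. Therefore
$$\mathbb P(\text{it holds at some }p\in[a/n,1/2])\le2\sum_{p\text{ in the grid}}\mathbb P(\text{it holds at }p).\tag{12}$$

First consider the property that neither kernel is spanned by vectors with at most $20$ nonzero coordinates. By Theorem 3 with $\beta=1/10$, and by (10), it has probability at most $n^{-6}$ at each $p$. With $w=n^2$, (12) gives $O(n^{-4})$.

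Next consider the property that $A_p$ or $A_p^T$ has a real circuit of size between $3$ and $20$, or has twins that are not a cherry. The first alternative has probability $O(ne^{-2.9np}+e^{-c_0n})$, by Lemma 4 with $\beta=1/15$. The second has probability
$$O\big(n^4p^4(1-2p(1-p))^{n-4}\big)=O(e^{-1.9np}+e^{-n/100}).$$
With $w=20n$, (12) gives $O(ne^{-2.9a}+e^{-1.9a})$.

At any time when neither property holds, one of the two kernels is spanned by the vectors of circuits of size at most $20$. All these circuits are zero columns or cherries. ∎

Taking $a=0.4\log n$ proves Theorem 1(b).

For part (a), put $p_1=0.9\log n/n$. By (11), $\mathbb P(\tau\le p_1)\le e^{-n^{0.09}}$. Also $\mathbb P(\tau>1/2)\le4n2^{-n}$.

Let $X$ be the number of cherries of $Q_\tau$ in the symmetric case. In the other case, let $X$ be the total number of cherries of $R_\tau$ and $R_\tau^T$. If $X\ge1$, then $A_\tau$ is singular. A cherry at a time $p\ge\tau$ was already a cherry at time $\tau$, since its columns were already nonzero. So, by Lemma 12 with $a=0.9\log n$, both probabilities in Theorem 1(a) equal
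$$\mathbb P(X\ge1)+O(n^{-1.6}).\tag{13}$$

**First moment.** Fix distinct $i,j,k$. We compute the probability that columns $i,j$ form a cherry at time $\tau$, with their ones in row $k$.

Let $S$ be the later of the arrival times of the entries $(k,i)$ and $(k,j)$. Let $T$ be the first arrival among the other $M=2n-O(1)$ variables in columns $i,j$.

Now set all variables of these two columns to zero. Let $\tau'$ be the first time at which the modified process has no zero row or column, apart from columns $i,j$ and row $k$, and their transposes in the symmetric case. Then $S,T,\tau'$ are independent, and our event is exactly $\{\max(S,\tau')<T\}$. Its probability is
$$\int_0^1t^2\,\mathbb P(\tau'<t)\,M(1-t)^{M-1}\,dt.$$

Substitute $t=(\log n+y)/n$. For fixed $y$, the number of relevant zero rows and columns (isolated vertices, in the symmetric case) has factorial moments tending to $(\gamma e^{-y})^r$, $r\ge1$. Hence $\mathbb P(\tau'<t)\to\exp(-\gamma e^{-y})$.

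For domination, (11) gives $\mathbb P(\tau'<t)\le\exp(-e^{-y}/6)$ when $-\log n\le y\le0$. Also $(1-t)^{M-1}=O(n^{-2}e^{-2y})$ and $nt/\log n\le1+|y|$. By dominated convergence, the integral is asymptotic to
$$\frac{\log^2n}{n^4}\int_{-\infty}^\infty2e^{-2y}\exp(-\gamma e^{-y})\,dy=\frac{2\log^2n}{\gamma^2n^4}.$$
There are $(1+o(1))\gamma n^3/2$ possible cherries, so $\mathbb EX\sim\log^2n/(\gamma n)$.

**Second moment.** Two cherries present at the same time involve $\ell\in\{3,4\}$ rows or columns, each with a single $1$. These ones are $\ell$ distinct underlying variables, and there are $O(n^{2\ell-2})$ ways to specify the configuration.

Let $T$ be the first arrival among the other $\ell n-O(1)$ variables in these rows and columns. The configuration is present at some time after $p_1$ with probability at most
$$\mathbb E[T^\ell1_{T>p_1}]=O(p_1^\ell e^{-\ell np_1}).$$
Since $X\le n^2$, the event $\tau\le p_1$ contributes negligibly. Hence $\mathbb E\binom X2\le n^{-1.6+o(1)}$.

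By Bonferroni's inequality, $\mathbb P(X\ge1)\sim\mathbb EX\sim\log^2n/(\gamma n)$. Together with (13), this proves Theorem 1(a). ∎
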